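# A computer-free proof that Dunfield's knot has no nonorientable essential spanning surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield disproved the Strong Neuwirth Conjecture by a computer enumeration of spun-normal surfaces. We prove his theorem by hand. A nonorientable essential spanning surface gives an action of the knot group on a tree in which a meridian translates by one edge and some element inverts an edge. Three identities, read off from the braid, rule out such an action. The same proof gives infinitely many hyperbolic counterexamples.

## 1. Introduction

Let $K\subset S^3$ be a knot with exterior $E$. We regard a *spanning surface* for $K$ as a compact, connected, properly embedded surface $S\subset E$ whose boundary is a single curve meeting a meridian once. As in [D], a nonorientable $S$ is *essential* if the frontier of its regular neighborhood is incompressible, $\partial$-incompressible and not boundary parallel.

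**Previous results.** Ichihara, Ohtouge and Teragaito [IOT] asked about the existence of nonorientable essential spanning surfaces. Ozawa and Rubinstein [OR] observed that the torus knots $T_{p,q}$ with $pq$ odd have none. They conjectured that every prime non-torus knot has one, and called this the Strong Neuwirth Conjecture. Dunfield [D] disproved it by showing that the closure of
$$(\sigma_1\sigma_2\sigma_3\sigma_4)^{13}\sigma_1\sigma_4\sigma_3\sigma_2$$
is a hyperbolic knot with no such surface. He also listed four other examples from a census search. See [K] for a recent discussion of the conjecture and its variants.

Dunfield's proof is the only one I know of. It starts from a census triangulation of $E$, whose hyperbolic structure is certified by computer [H+]. It then applies Walsh's spun-normalization theorem [Wal] and enumerates the vertex spun-normal surfaces by computer.

**What is new.** We give a short proof by hand of the following statement. Dunfield's theorem is the case $k=2$, and the other values of $k$ need no extra argument.

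**Theorem.** *Let $k\ge 2$ be even, and let $K$ be the closure of the braid*
$$(\sigma_1\sigma_2\sigma_3\sigma_4)^{5k+3}\,\sigma_1\sigma_4\sigma_3\sigma_2 .$$
*Then $K$ is a hyperbolic knot of genus $10k+6$ without a nonorientable essential spanning surface.*

The proof uses no triangulation, normal surface theory or machine computation. The surfaces are excluded using the Wirtinger relations, the loop theorem and elementary facts about trees. That part needs only that $K$ is nontrivial. Hyperbolicity follows in a few lines from the same group computation and from classical theorems stated in Section 3. Dunfield also computed all strict boundary slopes of his knot; we neither use nor reprove that list.

The dual tree in Section 4 is a standard construction (see [Sh]). Case 3 in Section 5 is the standard ping-pong argument for free semigroups (compare [BH]).

## 2. Three identities in the knot group

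Let $G=\pi_1E$. Given a meridian $m$, a *longitude* means any $\ell$ such that $m,\ell$ come from a basis of $\pi_1\partial E$; its framing is arbitrary. Write $[g]\in\mathbb Z$ for the homology class of $g\in G$, with $[m]=1$.

**Lemma 1.** *$K$ is a knot, and $G$ is generated by a meridian $m$ and an element $c$ with $[c]=5$. Put*
$$u=c^km,\qquad v=c^{k+1}m .$$
*Then $\ell=vuvuv$ is a longitude, and there is $z\in G$ with $[z]=5k+3$ such that*
$$m\ell=\ell m,\qquad z^2=c^{2k+1}m,\qquad z^5=uvuvu. \tag{1}$$

*Proof.* Put $\delta=\sigma_1\sigma_2\sigma_3\sigma_4$ and $N=5k+3$. Since $\delta\sigma_i=\sigma_{i+1}\delta$ for $i\le3$ and $\delta^5$ is central, we have $\delta^N\sigma_1=\sigma_4\delta^N$ and $\delta^N\sigma_3=\sigma_1\delta^N$. Writing $\sim$ for conjugacy,
$$\delta^N\sigma_1\sigma_4\sigma_3\sigma_2\ \sim\ \delta^N\sigma_4\sigma_3\sigma_2\sigma_4\ =\ \delta^N\sigma_3\sigma_4\sigma_3\sigma_2\ \sim\ \delta^N\sigma_4\sigma_3\sigma_2\sigma_1 .$$
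We use the Wirtinger presentation of the closure of the last braid. A crossing replaces adjacent labels $(g,h)$ by $(h,g^h)$, where $g^h=h^{-1}gh$. (The opposite crossing convention gives the mirror image, which does not affect the theorem.)

Let the top labels be $a_0,\dots,a_4$; they generate $G$. Put $m=a_0$ and $c=a_0a_1a_2a_3a_4$, and define $a_{i+5}=a_i^{\,c}$. The product of the five labels is $c$ at every level of the braid.

In each factor $\delta$ the first strand passes under the other four, so the labels $(a_i,\dots,a_{i+4})$ become $(a_{i+1},\dots,a_{i+5})$. In $\sigma_4\sigma_3\sigma_2\sigma_1$ the last strand passes over the other four. Closing the braid therefore gives
$$(a_0,a_1,a_2,a_3,a_4)=(a_{N+4},\ a_N^{\,m},\ a_{N+1}^{\,m},\ a_{N+2}^{\,m},\ a_{N+3}^{\,m}).$$
Listed in the order in which they occur along $K$, these relations say
$$a_3=a_0^{\,v},\qquad a_1=a_3^{\,u},\qquad a_4=a_1^{\,v},\qquad a_2=a_4^{\,u},\qquad a_0=a_2^{\,v}. \tag{2}$$
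For the last one we conjugated both sides of $a_0=a_{N+4}$ by $m=a_0$. The five strands form a single cycle, so $K$ is a knot. By (2), $G=\langle c,m\rangle$.

Travel once along $K$ from the top arc $a_0$, multiplying the labels of the arcs passed under. The product is a longitude. After a partial product $w$, the label of our own strand is $w^{-1}mw$. Inserting this label into the product just multiplies the product on the left by $m$, so it remains a longitude. Make such an insertion before each passage under four strands in a factor $\delta$, so that the passage contributes $c$. Make one more at the very end. The five trips through the braid then contribute $v,u,v,u,v$. Hence $\ell$ is a longitude, and in particular it commutes with $m$.

Define $z=ua_1a_2$, so that $[z]=5k+3$. By (2), also $z=a_3a_4u$. Hence
$$z^2=u\,a_1a_2a_3a_4\,u=um^{-1}cu=c^{2k+1}m=vm^{-1}u .$$
Again by (2), $a_1=(vuv)m(vuv)^{-1}$ and $a_2=vmv^{-1}$. Therefore
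$$z=uvuv\,mv^{-1}u^{-1}\,mv^{-1}=uvuvu\,(u^{-1}mv^{-1})^2=uvuvu\,z^{-4}. \qquad\blacksquare$$

## 3. The knot is hyperbolic

We use four classical results.

* **(a)** If a knot is the closure of a positive braid with $b$ strands and $e$ crossings, then its genus is $(e-b+1)/2$ [St].
* **(b)** A nontrivial knot is a torus knot, a satellite knot or a hyperbolic knot [T].
* **(c)** If a nontrivial surgery on a satellite knot has cyclic fundamental group, then the knot is a 2-strand cable of a torus knot $T_{p,q}$ and the slope is $4pq\pm1$. In particular, the slope is odd [BL, Wan, Wu].
* **(d)** If surgery with integer slope $n$ on $T_{p,q}$ ($p,q\ge2$) or its mirror image has cyclic fundamental group, then $|n|=pq\pm1$ [M].

Our braid is positive and has $20k+16$ crossings. By (a), $K$ has genus $10k+6$, so it is nontrivial.

The elements $u,v$ generate $G$, because $c=vu^{-1}$ and $m=c^{-k}u$. Killing $\ell=v(uv)^2$ makes $v=(uv)^{-2}$ and $u=(uv)^3$. So surgery along $\ell$ has cyclic fundamental group. Up to sign its slope is $[\ell]=25k+20$, which is even. By (c), $K$ is not a satellite.

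Suppose $K$ is $T_{p,q}$ or its mirror image. By (d) and the genus,
$$pq=25k+20+\varepsilon,\qquad (p-1)(q-1)=20k+12,\qquad \varepsilon=\pm1 .$$
These equations give $p+q=5k+9+\varepsilon\ge18$ and $(p-5)(q-5)=-4\varepsilon$. The latter forces $p+q\le15$, a contradiction. By (b), $K$ is hyperbolic.

## 4. From a surface to a tree

Trees are simplicial, with edges of length one. An automorphism *inverts* an edge if it exchanges the two endpoints of that edge.

**Lemma 2.** *If $K$ has a nonorientable essential spanning surface $S$, then $G$ acts on a tree so that $m$ translates some line by one edge and some element of $G$ inverts an edge.*

*Proof.* The frontier of a regular neighborhood of $S$ double covers $S$, and it is $\pi_1$-injective by the loop theorem. So the kernel of $\pi_1S\to G$ has order at most two. Since $\pi_1S$ is free, this kernel is trivial.

Let $\widetilde S$ be the preimage of $S$ in the universal cover $\widetilde E$. Form the graph $T$ with a vertex for each component of $\widetilde E\setminus\widetilde S$ and an edge for each component of $\widetilde S$. Since $\widetilde E$ is simply connected, each component of $\widetilde S$ is two-sided and separating. Thus $T$ is a tree. The group $G$ acts on it, with edge stabilizers conjugate to $\pi_1S$.

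Since $E$ is orientable, $S$ is one-sided. So some deck transformation preserves a component of $\widetilde S$ and exchanges its two sides. It inverts an edge of $T$.

As $K$ is nontrivial, $\langle m,\ell\rangle\cong\mathbb Z^2$ stabilizes a plane in $\partial\widetilde E$. This plane meets $\widetilde S$ in consecutive parallel lines $L_i=m^iL_0$, $i\in\mathbb Z$, because $\partial S$ meets a meridian once. Crossing these lines in order gives a bi-infinite edge path in $T$, which $m$ shifts by one step.

If this path backtracked, $L_0$ and $mL_0$ would lie in the same component of $\widetilde S$. The stabilizer of that component would contain both $m$ and the class of $\partial S$, and hence $\mathbb Z^2$. This is impossible in a free group. So the path is a line. $\blacksquare$

## 5. There is no such action

We recall the basic facts about an automorphism $g$ of a tree ([Se, §I.6.4], [CM, §1]). Let $\|g\|$ be the minimum of $d(x,gx)$ over all points $x$, and let $\operatorname{Min}g$ be the set where it is attained. Either $g$ fixes a point and $\operatorname{Min}g$ is its fixed set, or $g$ is *hyperbolic* and translates the line $\operatorname{Min}g$, its *axis*. In both cases $\|g^n\|=n\|g\|$ for $n\ge1$. If $p$ is the point of $\operatorname{Min}g$ nearest to $x$, then
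$$[x,gx]=[x,p]\cup[p,gp]\cup[gp,gx],\qquad d(x,gx)=\|g\|+2\,d(x,\operatorname{Min}g). \tag{3}$$

The midpoint of an edge divides a tree into two closed *half-trees*, and we call it their *root*. "Projection" means nearest-point projection.

Together with Section 3 and Lemma 2, the next proposition proves the Theorem.

**Proposition 3.** *If $G$ acts on a tree so that $m$ translates a line $A$ by one edge, then no element of $G$ inverts an edge.*

*Proof.* Suppose some element inverts an edge. Color the vertices with two colors so that adjacent vertices differ. Since $m$ exchanges the colors, $g\in G$ exchanges them exactly when $[g]$ is odd. Now $[c]=5$ is odd, and so is $[z]=5k+3$ because $k$ is even. Thus neither $c$ nor $z$ fixes a vertex:

> *Each of $c$ and $z$ either inverts an edge or is hyperbolic.*

There are four possible positions of $c$ relative to $A$, and each leads to a contradiction.

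**Case 1: $c$ inverts an edge of $A$.**

Write the edge as $[x,y]$ with $y=mx$. Let $H$ be the half-tree rooted at its midpoint and containing $y$, so that $mH\subsetneq H$. Even powers of $c$ fix $x$ and $y$, and odd powers exchange them. Hence
$$uH\subsetneq H,\qquad ux=y,\qquad vx=x,\qquad z^2x=x .$$
Since $uv$ sends $x$ to $y$, it either inverts $[x,y]$ or maps $H$ into $H$. Either way $(uv)^2H\subset H$. Therefore $z^5H=(uv)^2uH\subsetneq H$, and so $z^{10}H\subsetneq H$. This means that $z^{10}H$ is farther from $x$ than $H$ is, which is impossible because $z^{10}$ fixes $x$.

**Case 2: $c$ inverts an edge not in $A$.**

Let $p$ be the midpoint of the edge. Let $H,H'$ be the two half-trees rooted at $p$, with $A\subset H'$. Then $c^k$ preserves each of them, and $c^{k+1}$ exchanges them.

All of $H$ projects to a single point of $A$, so $m^{-1}H$ and $mH$ are disjoint from $H$. Hence $uH=c^kmH$ is disjoint from $H$ too. Thus the half-trees $m^{-1}H$ and $uH$ both miss $p$, and their roots are at the same distance $d(p,mp)$ from $p$. A half-tree missing $p$ consists of the points $t$ such that $[p,t]$ contains its root. So $m^{-1}H$ and $uH$ are equal or disjoint. That is,
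$$muH=H\qquad\text{or}\qquad muH\subset H' .$$
Accordingly, $vu=c^{k+1}mu$ either exchanges $H$ and $H'$ or maps $H$ into $H$. Either way $(vu)^2H\subset H$. Since $vA=c^{k+1}A\subset H$, we get
$$\ell A=(vu)^2vA\subset H .$$
But $\ell$ commutes with $m$, so $\ell A=A$, which is disjoint from $H$.

In the remaining two cases $c$ is hyperbolic, with axis $C$. Orient $A$ and $C$ in the directions in which $m$ and $c$ translate.

**Case 3: the orientations of $A$ and $C$ agree on all common edges (possibly there are none).**

If $A\cap C$ contains a forward ray, then $G=\langle c,m\rangle$ fixes the end of that ray. Orienting every edge towards that end gives a $G$-invariant orientation. So no edge is inverted, contrary to assumption.

Otherwise, let $p=q$ be the last point of $A\cap C$; if the axes are disjoint, let $p\in A$ and $q\in C$ be their closest points. Let $P$ be the set of points whose projection to $A$ is strictly ahead of $p$. Let $Q$ be the set of points whose projection to $C$ is strictly ahead of $q$. Then $Q$ projects to $p$ on $A$, and $P$ projects to $q$ on $C$. Hence
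$$P\cap Q=\varnothing,\qquad m(P\cup Q)\subset P,\qquad c(P\cup Q)\subset Q .$$
Now $m\ell$ and $\ell m$ are positive words in $m$ and $c$, beginning with $m$ and with $c$ respectively. So $m\ell P\subset P$ and $\ell mP\subset Q$. This contradicts $m\ell=\ell m$.

**Case 4: $A$ and $C$ give opposite orientations to some common edge.**

Identify $C$ with $\mathbb R$ so that this edge is $[-1,0]$, with $m(0)=-1$ and $c(s)=s+\gamma$ for an integer $\gamma\ge1$. Put $\alpha=k\gamma-1\ge1$. By (1), $z^2$ sends $0$ to the point
$$D=(2k+1)\gamma-1=2\alpha+\gamma+1 .$$
Let $r=d(0,\operatorname{Min}z^2)$. This is an integer, since $z^2$ preserves the colors and so inverts no edge. By (3),
$$2\|z\|=D-2r,\qquad\text{and}\qquad z^2(s)=D-s\quad\text{for }0\le s\le r .$$
Since $u=c^{-k-1}z^2$ and $v=cu$, it follows that
$$u(s)=\alpha-s,\qquad v(s)=\alpha+\gamma-s\qquad\text{for }0\le s\le r. \tag{4}$$

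*Suppose $r\le\alpha$.* By (4), $u$ moves the point $r/2$ a distance $\alpha-r$, and $v$ moves it a distance $\alpha+\gamma-r$. Applying the triangle inequality to $z^5=uvuvu$ gives the contradiction
$$5\|z\|\ \le\ 5\alpha+2\gamma-5r\ <\ \tfrac52(D-2r)\ =\ 5\|z\| .$$

*Suppose $r\ge\alpha+1=k\gamma$.* As $k\ge2$, the numbers $0,\ \alpha,\ \gamma,\ \alpha-\gamma,\ 2\gamma$ all lie in $[0,r]$. So (4) computes $z^5(0)$:
$$0\ \overset{u}{\longmapsto}\ \alpha\ \overset{v}{\longmapsto}\ \gamma\ \overset{u}{\longmapsto}\ \alpha-\gamma\ \overset{v}{\longmapsto}\ 2\gamma\ \overset{u}{\longmapsto}\ \alpha-2\gamma .$$
Since $-1\le\alpha-2\gamma\le\alpha$, we obtain
$$d(0,z^5(0))\le\alpha<D=d(0,z^2(0)).$$
However, $z$ either inverts an edge, whose midpoint is then the only fixed point of each odd power of $z$, or is hyperbolic. In both cases $\operatorname{Min}z^5=\operatorname{Min}z\subset\operatorname{Min}z^2$ and $\|z^5\|\ge\|z^2\|$. So (3) gives $d(0,z^5(0))\ge d(0,z^2(0))$, a contradiction.

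This proves the Proposition, and with it the Theorem. $\blacksquare$

## References

[BH] M. Bucher and P. de la Harpe, *Free products with amalgamation and HNN-extensions of uniformly exponential growth*, Math. Notes 67 (2000), 686–689.

[BL] S. Bleiler and R. Litherland, *Lens spaces and Dehn surgery*, Proc. Amer. Math. Soc. 107 (1989), 1127–1131.

[CM] M. Culler and J. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. (3) 55 (1987), 571–604.

[D] N. M. Dunfield, *A knot without a nonorientable essential spanning surface*, Illinois J. Math. 60 (2016), 179–184; arXiv:1509.06653.

[H+] N. Hoffman, K. Ichihara, M. Kashiwagi, H. Masai, S. Oishi and A. Takayasu, *Verified computations for hyperbolic 3-manifolds*, Exp. Math. 25 (2016), 66–78.

[IOT] K. Ichihara, M. Ohtouge and M. Teragaito, *Boundary slopes of non-orientable Seifert surfaces for knots*, Topology Appl. 122 (2002), 467–478.

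[K] T. Kindred, *How natural of a geometric operation is Murasugi sum?*, arXiv:2609.13093.

[M] L. Moser, *Elementary surgery along a torus knot*, Pacific J. Math. 38 (1971), 737–745.

[OR] M. Ozawa and J. H. Rubinstein, *On the Neuwirth conjecture for knots*, Comm. Anal. Geom. 20 (2012), 1019–1060.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Sh] P. B. Shalen, *Representations of 3-manifold groups*, in Handbook of Geometric Topology, North-Holland, 2002, 955–1044.

[St] J. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 55–60.

[T] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982), 357–381.

[Wal] G. Walsh, *Incompressible surfaces and spunnormal form*, Geom. Dedicata 151 (2011), 221–231.

[Wan] S. Wang, *Cyclic surgery on knots*, Proc. Amer. Math. Soc. 107 (1989), 1091–1094.

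[Wu] Y.-Q. Wu, *Cyclic surgery and satellite knots*, Topology Appl. 36 (1990), 205–208.
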